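\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}{Remark}
\newtheorem*{thmN}{Theorem}

\title{A counterexample to Ivrii's conjecture\\ for smooth convex outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Ivrii's conjecture fails for outer symplectic billiards in every even dimension at least six. There are $C^\infty$ convex bodies whose outer billiard map is a $C^\infty$ symplectomorphism of the whole exterior and has an open set of periodic points. Such bodies are dense among all convex bodies.

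The construction comes from outer contact billiards: out of convex cones and their symplectic polars we build eight reflections, in convex position, whose composition is a translation. The resulting tables have positive curvature except on finitely many small discs, where some principal curvatures vanish. We also answer in the negative the Ivrii question of Chavez-Caliz and Jackman for outer contact billiards.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1980, V.~Ivrii (\cite{Ivrii}) proved Weyl's two-term asymptotics for smooth domains in which the periodic billiard orbits have measure zero, and conjectured that this hypothesis always holds. For triangular orbits it was verified by M.~Rychlik in the plane (\cite{Rychlik}) and by Ya.~Vorobets in all dimensions (\cite{Vorobets}), and for planar quadrilaterals by A.~Glutsyuk and Yu.~Kudryashov (\cite{GK}).

The same question is asked for the outer billiards of B.~Neumann and J.~Moser (\cite{Neumann}, \cite{Moser}), where a point outside a convex table is reflected in a point of tangency. Here smoothness matters. Around a polygon, the map is locally a point reflection, and there are always open sets of periodic points (\cite{Culter}). For smooth plane tables, open sets of periodic points were ruled out for period $3$ in \cite{GT}, for period $4$ in \cite{TZ}, and for further types of orbits in \cite{Tumanov}.

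S.~Tabachnikov extended outer billiards to symplectic vector spaces in \cite{Tab95}, by reflecting along the characteristic lines of a hypersurface; see also \cite{ACT}. Recently, A.~Chavez-Caliz and C.~Jackman (\cite{CJ}) projectivized this construction to obtain outer contact billiards, and posed Ivrii's conjecture for them (Question 10 of \cite{CJ}). This paper is about the following question: {\em can a smooth outer billiard table have an open set of periodic orbits?}\\

By a {\em table} we mean a convex body with $C^\infty$ boundary whose curvature in the characteristic direction is positive. In the plane these are the ovals of positive curvature. In any dimension, this is the condition under which the characteristic rays sweep out the exterior diffeomorphically, so that the outer billiard map is a smooth symplectomorphism (Proposition \ref{prop:map}). Our main result is the following (see \S\ref{sec:periodic} for the precise statement).

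\begin{thmN}
In $\R^{2n}$, $n\ge 3$, there are tables whose outer billiard map has a non-empty open set of periodic points. Every convex body is a Hausdorff limit of such tables.
\end{thmN}

Our tables are not strictly convex. They have positive curvature outside finitely many small discs, and these discs are pieces of degenerate quadrics, which contain segments. We do not settle the conjecture for tables all of whose principal curvatures are positive, nor in $\R^4$.

The mechanism belongs to contact billiards. A hypersurface in projective space and its symplectic polar define the same correspondence (see Proposition A.2 of \cite{CJ} for quadrics). For the cones over them, this says that two successive reflections compose to a point reflection, as at a corner of a polygon. Four reflections in cones then give a translation. The difficulty is convexity: a cone and its polar can never be met consecutively on a convex table. We overcome it by interleaving two commuting sequences of reflections, which act on different planes but rotate a common circle.

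Two earlier ideas are close to ours. M.~Berezovik and M.~Bialy (\cite{BB}) used symplectic polarity to find convex tables with a {\em hypersurface} of $4$-periodic points. Commuting reflections, in confocal conics, give the open families of complex quadrilateral orbits in Glutsyuk's classification (\cite{Glutsyuk}). Open sets of periodic orbits are also known for polygonal projective billiards (\cite{Fierobe}, \cite{Lucas}). We know of no earlier example for a smooth convex outer billiard.\\

The paper is organized as follows. Section \ref{sec:defi} contains the definitions and the identity for polar cones. In Section \ref{sec:examples} we give examples answering the question of \cite{CJ}; they are independent of the rest of the paper. Section \ref{sec:block} constructs eight reflections in convex position whose composition is a translation (Theorem \ref{thm:block}). In Section \ref{sec:periodic} we string copies of them along a closed characteristic to prove the main result (Theorem \ref{thm:main}). Section \ref{sec:questions} lists some open problems, and Appendix \ref{sec:gluing} proves a gluing statement for convex hypersurfaces.

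\section{Outer billiards and convex cones}\label{sec:defi}

We work in $V=\C^n$, with the Euclidean product $\langle\cdot,\cdot\rangle$ and the symplectic form
\[ \omega(u,v)=\langle iu,v\rangle=\operatorname{Im}\sum \bar u_jv_j. \]
For a cooriented hypersurface $M$, we write $\nu$ for the unit normal and $S=d\nu$ for the shape operator. The {\em characteristic direction} of $M$ is $i\nu$.

\begin{defi}\label{def:table}
A {\em mirror} is a cooriented $C^\infty$ hypersurface on which $S\ge0$ and $\langle S(i\nu),i\nu\rangle>0$. A {\em table} is a compact convex body whose boundary, with the outward normal, is a mirror.
\end{defi}

For $q\in M$ and $t>0$, put $\Phi_\pm(q,t)=q\pm t\,i\nu(q)$. The {\em outer billiard map} is $T=\Phi_+\circ\Phi_-^{-1}$. The next statement is the argument of \cite{Tab95}, with the hypothesis that it actually needs.

\begin{prop}\label{prop:map}
For a mirror, $\Phi_\pm$ are local diffeomorphisms. For a table $K$, they are diffeomorphisms onto $V\setminus K$, and $T$ is a $C^\infty$ symplectomorphism of $V\setminus K$.
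\end{prop}

\begin{proof}
A vector $(v,s)$ in the kernel of $d\Phi_\pm$ satisfies $v\pm(s\,i\nu+t\,iSv)=0$. Taking the product with $iv$ gives $\langle Sv,v\rangle=0$, hence $Sv=0$. Then $v=\mp s\,i\nu$, and the curvature condition forces $s=0$ and $v=0$.

Let $M=\partial K$. It contains no characteristic segment, so $\Phi_\pm$ take values in $V\setminus K$. Suppose that $\Phi_\pm(q_1,t_1)=\Phi_\pm(q_2,t_2)$. Then $q_1-q_2=\pm i(t_2\nu_2-t_1\nu_1)$, so
\[ t_1\langle q_1-q_2,\nu_1\rangle+t_2\langle q_2-q_1,\nu_2\rangle=0. \]
By convexity both terms are non-negative, so both vanish. Hence $\nu_1=\nu_2$, and $[q_1,q_2]$ is a characteristic segment in $M$. Thus $q_1=q_2$ and $t_1=t_2$. The maps $\Phi_\pm$ are proper as maps to the connected set $V\setminus K$, so they are onto.

Finally, with $p=t\,i\nu$, the form $\Phi_+^*\omega-\Phi_-^*\omega$ is a constant multiple of the differential of the $1$-form $\omega(p,dq)$, which is zero.
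\end{proof}

\begin{rmk}
If $S\ge 0$ and the curvature condition fails at $q$, then $S(i\nu)=0$, and $(i\nu,\mp1)$ lies in the kernel of $d\Phi_\pm$. So Definition \ref{def:table} is the widest class of smooth convex bodies for which Proposition \ref{prop:map} holds.
\end{rmk}

\begin{defi}\label{def:arc}
A {\em reflecting arc} is a polygonal line $x_0,\dots,x_k$, together with a germ of a mirror $M_j$ at each midpoint $q_j=(x_{j-1}+x_j)/2$, such that $x_j-x_{j-1}$ is a positive multiple of $i\nu(q_j)$. Each $M_j$ defines a germ $T_j$ of an outer billiard map, sending $x_{j-1}$ to $x_j$. The {\em holonomy} of the arc is the germ $T_k\circ\dots\circ T_1$ at $x_0$.

The {\em inner side} of $M_j$ is the open half-space
\[ \{y:\ \omega(x_j-x_{j-1},\,y-q_j)>0\}=\{y:\ \langle\nu(q_j),y-q_j\rangle<0\}. \]
The arc is {\em in convex position} if $q_l$ lies on the inner side of $M_j$ whenever $l\ne j$.
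\end{defi}

These notions are preserved by affine maps that multiply $\omega$ by a positive constant, and such maps conjugate holonomies. Convex position is all that is needed to assemble mirrors into a table:

\begin{prop}\label{prop:gluing}
Consider a reflecting arc in convex position, and a compact set $L$ lying on the inner side of each $M_j$. Let $K^+$ be a smooth convex body of positive curvature whose interior contains $L$ and the points $q_j$. Then there is a table $K'$, with $L\subset K'\subset K^+$, whose boundary contains the germs $M_j$. Outside arbitrarily small discs around the $q_j$, all principal curvatures of $\partial K'$ are positive.
\end{prop}

The proof is in Appendix \ref{sec:gluing}. Our task is therefore to find a closed reflecting arc in convex position whose holonomy is the identity.\\

All our mirrors will be quadratic cones. An invertible $X\in\mathfrak{sp}(V)$ defines the quadratic form $H(x)=\frac12\omega(x,Xx)$, with $i\nabla H(x)=Xx$. We coorient the cone $\{H=0\}$ by $\nabla H$. Its outer billiard correspondence is
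\begin{equation}\label{eq:cone}
q-tXq\ \longmapsto\ q+tXq,\qquad H(q)=0.
\end{equation}
In $\mathbb{P}V$, these two points are harmonic conjugates with respect to $q$ and $Xq$. So the projectivization of \eqref{eq:cone} is the outer contact billiard correspondence of \cite{CJ}. The {\em polar cone} is $\{H'=0\}$, where $H'$ is the form defined by $X'=-X^{-1}$.

\begin{prop}\label{prop:polar}
Suppose that $H$ has signature $(2n-1,1)$. Let $H(q)=0$, let $t>0$, and assume that $q$ and $p=tXq$ are linearly independent. Then the cone at $q$ and the polar cone at $p$ are germs of mirrors. They make
\[ q-p,\qquad q+p,\qquad p-q \]
a reflecting arc, whose holonomy is $x\mapsto -x$.
\end{prop}

\begin{proof}
The second fundamental form of the cone at $q$ is a positive multiple of the restriction of $H$ to the tangent hyperplane. By the assumption on the signature, this restriction is non-negative, with kernel $\R q$. Since $Xq\notin\R q$, the cone is a mirror near $q$.

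We have $H'(Xx)=\frac12\omega(Xx,-x)=H(x)$. So $H'$ has the same signature as $H$, and $H'(p)=0$. Moreover $X'p=-tq$, so the polar cone is a mirror near $p$. Its outer billiard map sends $p-t^{-1}X'p=q+p$ to $p+t^{-1}X'p=p-q$.

The same computation applies to all nearby $(q,t)$ with $H(q)=0$. By Proposition \ref{prop:map}, the corresponding points $q-p$ fill an open set.
\end{proof}

\begin{rmk}\label{rmk:obstacle}
Two consecutive edges $E,E'$ of an arc in convex position satisfy $\omega(E,E')>0$. In Proposition \ref{prop:polar} we have $\omega(q,p)=2tH(q)=0$, so that arc is not in convex position. Other reflections must be inserted between a cone and its polar.
\end{rmk}

\section{Examples}\label{sec:examples}

In outer contact billiards no convexity is required, and a table is any hypersurface of $\mathbb{P}V$. Commutation alone then produces open sets of periodic orbits. Let $X=\operatorname{diag}(ia_1,\dots,ia_n)$, with $a_j\in\R\setminus0$, and set
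\[ C_t=(1+tX)(1-tX)^{-1},\qquad \psi_Z(s)=\sum_j\frac{a_j|z_j|^2}{1+sa_j^2},\qquad Z=(z_1,\dots,z_n). \]
By \eqref{eq:cone}, $Z$ and $C_tZ$ are in correspondence over $\{H=0\}$ when $\psi_Z(t^2)=0$. The maps $C_t$ are diagonal and preserve each $|z_j|$. Hence any two reflections of this kind commute, even if they come from different diagonal matrices $X$.

\begin{prop}\label{prop:contact}
The periodic orbits of an outer contact billiard need not have measure zero. Open sets of non-collinear periodic orbits occur:
\begin{enumerate}
\item with period $4$, for a smoothly embedded sphere in $\RP^3$;
\item with period $4$, for a quadric in $\RP^5$;
\item with period $3$, for a smoothly embedded sphere in $\RP^5$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $(a_1,a_2)=(1,-c)$ with $c>1$, the quadric is a Clifford torus. Along each of its characteristic lines, $|z_1|^2/|z_2|^2$ ranges over $[1/c,c]$. Let $F$ and $G$ be the reflections, with $t>0$, for $c=2$ and $c=3$. Both are defined where this ratio is near $1$, and there $Z,FZ,GFZ,GZ$ is a periodic orbit. Consecutive edges lie on different lines, since the ranges of the ratio differ. Take small discs of the two tori around the reflection points of one such orbit. Any finite set of disjoint small discs lies on an embedded sphere.

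(2) Take $(a_1,a_2,a_3)=(1,-2,3)$. For $s_1,s_2>0$, the partial fraction coefficients of
\[ (s-s_1)(s-s_2)\Big/\prod_j(1+sa_j^2) \]
have signs $+,-,+$. So there is an open set of $Z$, with non-zero coordinates, for which $\psi_Z$ has two distinct positive roots $s_1=t_1^2$ and $s_2=t_2^2$. Then $Z,\ C_{t_1}Z,\ C_{t_2}C_{t_1}Z,\ C_{t_2}Z$ is a periodic orbit. No non-zero real polynomial in $X$ of degree at most $2$ annihilates $Z$. It follows that $Z,C_{t_1}Z,C_{t_2}Z$ are independent, and that the period is $4$.

(3) Keep the notation of (2), and put $\sigma=t_1t_2$. The segment from $C_{t_1}Z$ to $C_{t_2}Z$ has midpoint and half-length
\[ m=\frac{1-\sigma X^2}{(1-t_1X)(1-t_2X)}\,Z,\qquad \tfrac12(C_{t_2}-C_{t_1})Z=\frac{(t_2-t_1)X}{1-\sigma X^2}\,m. \]
With $D_j=(1+s_1a_j^2)(1+s_2a_j^2)$, we find
\[ \psi_m(\sigma)=\sum_j\frac{a_j|z_j|^2(1+\sigma a_j^2)}{D_j},\qquad \psi_m'(\sigma)=-\sum_j\frac{a_j^3|z_j|^2}{D_j}. \]
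Both are linear combinations of $\psi_Z(s_1)$ and $\psi_Z(s_2)$, so both vanish. Thus $m$ lies on the quartic $\Delta$ of points $Y$ for which the quadratic numerator of $\psi_Y$ has a double root. At $m$, this quartic is smooth and tangent to the quadric $\{Y:\psi_Y(\sigma)=0\}$, whose characteristic direction is $X(1-\sigma X^2)^{-1}m$. So $C_{t_1}Z$ and $C_{t_2}Z$ are in correspondence over $\Delta$. The triangle $Z,C_{t_1}Z,C_{t_2}Z$ is therefore a periodic orbit for two discs of $\{H=0\}$ and one disc of $\Delta$, which we join into a sphere.
\end{proof}

By contrast, $\RP^3$ has no non-collinear $3$-periodic orbits at all (Proposition 4.1 of \cite{CJ}). The orbits above lift to polygons in $V$ of zero symplectic area, and they are not in convex position. Convex tables need another idea.

\section{A translation made of eight reflections}\label{sec:block}

The goal of this section is the following.

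\begin{thm}\label{thm:block}
For $n\ge3$, there is a reflecting arc $x_0,\dots,x_8$ in $\C^n$ such that:
\begin{enumerate}
\item its holonomy is the translation by $x_8-x_0$;
\item it is in convex position;
\item for some vector $v$, we have $\omega(x_j-x_{j-1},v)>0$ for all $j$.
\end{enumerate}
\end{thm}

If $M\subset\C^m$ is a mirror with map $T$, then $M\times\C^{n-m}$ is a mirror with map $T\times\mathrm{id}$. So it is enough to treat $n=3$.

\subsection{Circular cones}

We start in $\C^2$, with coordinates $(z,w)$. Call a local map {\em circular} if it has the form
\begin{equation}\label{eq:circular}
(z,w)\longmapsto\big(e^{i\vartheta(|z|,w)}z,\ f(|z|,w)\big).
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\theta\in(0,\pi)$, and let $w,a,b\in\C$ with $\omega(a,b)=-2\sin\theta$. There are two mirrors, invariant under the rotations of $z$, such that for every $|z|=1$ the points
\[ (z,w),\qquad (e^{i\theta}z,\ w+a),\qquad (-z,\ w+a+b) \]
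form a reflecting arc. Their outer billiard maps are circular, and the holonomy is the reflection in the point $(0,\,w+\frac{a+b}2)$.
\end{lemma}

\begin{proof}
After a translation, $w=-(a+b)/2$. The first edge then goes from $q-p$ to $q+p$, where
\[ q=\big(\cos\tfrac\theta2\,e^{i\theta/2}z,\ -\tfrac b2\big),\qquad p=\big(i\sin\tfrac\theta2\,e^{i\theta/2}z,\ \tfrac a2\big). \]
The vectors $a,b$ are independent over $\R$. Let $Y$ be the real linear map of $\C$ with $Ya=-b$ and $Yb=-a$. It has eigenvalues $\pm1$, so $Y\in\mathfrak{sp}(\C)$, and $\omega(w,Yw)$ is an indefinite form. Put
\[ X(z,w)=\big(i\tan\tfrac\theta2\;z,\ Yw\big). \]
Then $H$ has signature $(3,1)$, and $Xq=p$. Also
\[ 2H(q)=\omega(q,p)=\tfrac12\sin\theta+\tfrac14\omega(a,b)=0. \]
Now apply Proposition \ref{prop:polar}. Both $X$ and $X'$ commute with the rotations of $z$, and act on $z$ as multiplication by an imaginary number. So, by \eqref{eq:cone}, both maps preserve $|z|$ and commute with the rotations.
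\end{proof}

Fix a large number $R$, and put
\begin{equation}\label{eq:edges}
e_1=R,\qquad e_2=iR,\qquad e_3=iR+\frac1R,\qquad e_4=-R+\frac iR.
\end{equation}
Then $\omega(e_2,e_3)=\omega(e_1,-e_4)=-1$. Up to an error $O(1/R)$, the path starting at $0$ with these edges follows the bottom, right and top sides of the rectangle $[0,R]\times[0,2R]$. The right side carries the two edges $e_2$ and $e_3$.

\begin{lemma}\label{lem:four}
Let $\theta_1,\dots,\theta_4\in\{\frac\pi6,\frac{5\pi}6\}$, with $\theta_1+\theta_4=\theta_2+\theta_3=\pi$. There are four mirrors in $\C^2$, with circular maps $T_1,\dots,T_4$, such that for $|z|=1$
\[ T_k(z,\ e_1+\dots+e_{k-1})=(e^{i\theta_k}z,\ e_1+\dots+e_k). \]
Near the circle $\{|z|=1,\ w=0\}$, the composition $T_4T_3T_2T_1$ is the translation by $(0,\,e_1+\dots+e_4)$.
\end{lemma}

\begin{proof}
Note that $2\sin\theta_k=1$. Lemma \ref{lem:pair}, with $(\theta,w,a,b)=(\theta_2,e_1,e_2,e_3)$, gives $T_2$ and $T_3$. Their composition $T_3T_2=g$ is the point reflection
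\[ g(z,w)=(-z,\ 2e_1+e_2+e_3-w). \]
The same lemma, with $(\theta,w,a,b)=(\theta_1,0,e_1,-e_4)$, gives $T_1$ and a second map $T_1'$. Their composition is $T_1'T_1=h$, where $h(z,w)=(-z,\,e_1-e_4-w)$.

As the fourth mirror we take the image under $g$ of the mirror of $T_1'$. Its map $T_4=gT_1'g$ is circular. It sends $(z,\,e_1+e_2+e_3)$ to $(e^{i(\pi-\theta_1)}z,\,e_1+\dots+e_4)$, and
\[ T_4T_3T_2T_1=gT_1'T_1=gh. \]
This is the required translation.
\end{proof}

\subsection{Interleaving}

We now pass to $\C^3$, with coordinates $(z,w_1,w_2)$, and use Lemma \ref{lem:four} twice. The first sequence of four mirrors acts on $(z,w_1)$, with angles $(\frac{5\pi}6,\frac{5\pi}6,\frac\pi6,\frac\pi6)$. The second acts on $(z,w_2)$, with angles $(\frac\pi6,\frac\pi6,\frac{5\pi}6,\frac{5\pi}6)$. Starting from $x_0=(1,0,0)$, we perform the eight reflections in this order:
\[
\renewcommand{\arraystretch}{1.3}
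\begin{array}{c|cccccccc}
\text{step } j&1&2&3&4&5&6&7&8\\ \hline
\text{rotation of } z&\frac{5\pi}6&\frac{5\pi}6&\frac\pi6&\frac\pi6&\frac\pi6&\frac\pi6&\frac{5\pi}6&\frac{5\pi}6\\
\text{increment of } w_1&e_1&e_2&0&0&e_3&e_4&0&0\\
\text{increment of } w_2&0&0&e_1&e_2&0&0&e_3&e_4
\end{array}
\]
This defines a reflecting arc $x_0,\dots,x_8$.

\begin{proof}[Proof of Theorem \ref{thm:block}, items (1) and (3)]
All eight maps preserve $|z|$. By \eqref{eq:circular}, the evolution of $w_1$, and the angles of rotation contributed by the first sequence, depend only on the initial values of $|z|$ and $w_1$. The second sequence does not affect them. The same holds with the two sequences exchanged. So the holonomy does not depend on the interleaving, and it is the product of the two translations of Lemma \ref{lem:four}. This proves (1).

For (3), take $v=(0,v_0,v_0)$, with $v_0=-2R^2+i$. For $k=1,\dots,4$, the numbers $\omega(e_k,v_0)$ are $R$, $2R^3$, $2R^3+1/R$ and $R$.
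\end{proof}

\subsection{Convex position}

\begin{proof}[Proof of Theorem \ref{thm:block}, item (2)]
Fix $j\ne l$. Step $j$ moves $z$ and one of the coordinates $w_1,w_2$, which we call $w$. Accordingly,
\[ \omega(x_j-x_{j-1},\,q_l-q_j)=A_{jl}+B_{jl}, \]
where $A_{jl}$ is the contribution of $z$, and $B_{jl}$ that of $w$. Since all vertices have $|z|=1$, we have $|A_{jl}|\le4$.

Up to $O(1/R)$, the $w$-component of step $j$ runs counterclockwise along a side of the rectangle $[0,R]\times[0,2R]$. The $w$-coordinate of $q_l$ is either on that side, or at distance at least $R/2$ from it, again up to $O(1/R)$. In the second case $B_{jl}\ge R^2/2-O(1)$, and the sum is positive for large $R$. By the table above, the first case occurs only for these pairs:
\[
\begin{array}{c|cccccc}
j&2&3&4&5&6&7\\ \hline
l&3,4,5&2,1&5,6,7&4,3,2&7,8&6,5,4
\end{array}
\]

Let $\theta$ be the angle of step $j$. Suppose first that $l>j$, and rotate $z$ so that step $j$ is the chord from $e^{-i\theta}$ to $1$. For a point $e^{iy}$ of the circle, set
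\[ P(y)=\omega(1-e^{-i\theta},\,e^{iy}-1)=\sin\theta+\sin y-\sin(y+\theta)=4\sin\frac\theta2\,\sin\frac y2\,\sin\frac{y+\theta}2. \]
This is positive for $0<y<2\pi-\theta$. If step $l$ is the chord from $e^{iy}$ to $e^{iy'}$, then $A_{jl}=\frac12\big(P(y)+P(y')\big)$. Reversing time and conjugating $z$ gives the same formula for $l<j$, with the angles counted backwards from step $j$.

{\em Case $|l-j|\le2$.} For the listed pairs, $w$ does not move after step $j$ up to and including step $l$. So the $w$-coordinate of $q_l$ is an endpoint of the $w$-component of step $j$, and $B_{jl}=0$. Any three consecutive angles in the table add up to at most $11\pi/6$. Hence $0\le y<y'<2\pi-\theta$, and $A_{jl}>0$.

{\em Case $|l-j|=3$.} Here $\{j,l\}$ is $\{2,5\}$ or $\{4,7\}$. These two steps move $w$ by $e_2$ and $e_3$, so
\[ B_{jl}=\tfrac12\,\omega(e_2,e_3)=-\tfrac12. \]
The two steps between them rotate $z$ by $\phi=\pi/3$ in total, and step $l$ rotates it by $\pi-\theta$. Therefore
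\[ A_{jl}=\tfrac12\big(P(\phi)+P(\phi+\pi-\theta)\big)=\sin\theta+\sin\phi\,(1-\cos\theta). \]
As $\sin\theta=\frac12$, we obtain
\[ A_{jl}+B_{jl}=\sin\phi\,(1-\cos\theta)>0. \qedhere \]
\end{proof}

\begin{rmk}
The last case is where the interleaving is used. Without intermediate steps we would have $\phi=0$, which is the obstacle of Remark \ref{rmk:obstacle}. Each sequence supplies the rotation that separates the inner polar pair of the other one.
\end{rmk}

\section{Periodic orbits}\label{sec:periodic}

We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $n\ge3$, let $K\subset\R^{2n}$ be a convex body with the origin in its interior, and let $0<\varepsilon<1$. For every sufficiently large $N$ there is a table $K'$, with
\[ (1-\varepsilon)K\subset K'\subset(1+\varepsilon)K, \]
whose outer billiard map has a non-empty open set of points of minimal period $8N$. Moreover, for every $N\ge3$, some table has such an open set.
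\end{thm}

The idea is to shrink the arc of Theorem \ref{thm:block} onto a segment, and to use it as the side of a polygon.

\begin{lemma}\label{lem:polygon}
Let $(y_m)_{m\in\Z/N\Z}$, $N\ge3$, be a closed polygon. Put $u_m=y_{m+1}-y_m$ and
\[ \Pi_m=\{y:\ \omega(u_m,\,y-y_m)>0\}. \]
Suppose that each $\Pi_m$ contains a given compact set $L$, and all the vertices other than $y_m$ and $y_{m+1}$. Then every neighborhood of the polygon contains a closed reflecting arc with $8N$ edges, in convex position, whose holonomy is the identity and whose mirrors all have $L$ on their inner side.
\end{lemma}

\begin{proof}
Take the arc of Theorem \ref{thm:block}, translate it so that $x_0=0$, and let $u=x_8$. By item (3), $\omega(u,v)>0$. Write $V=\R u\oplus\R v\oplus W$, where $W$ is the symplectic complement of the first two summands. For $\lambda>0$, let $D_\lambda$ act on these summands by $1$, $\lambda^2$ and $\lambda$ respectively. It multiplies $\omega$ by $\lambda^2$. So the image of the arc is a reflecting arc from $0$ to $u$, in convex position, whose holonomy is the translation by $u$. As $\lambda\to0$,
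\[ D_\lambda(x_j-x_{j-1})\ \longrightarrow\ \frac{\omega(x_j-x_{j-1},v)}{\omega(u,v)}\,u, \]
a positive multiple of $u$. Hence the midpoints tend to interior points of the segment $[0,u]$, and the inner sides tend to $\{y:\omega(u,y)>0\}$.

For each $m$, choose an affine symplectic map sending $0$ to $y_m$ and $u$ to $y_{m+1}$, and apply it to the shrunken arc. Together, these $N$ copies form a closed reflecting arc. Its holonomy is the translation by $\sum u_m=0$.

Within one copy, convex position holds for every $\lambda$. As $\lambda\to0$, the inner sides of the $m$-th copy tend to $\Pi_m$. This open half-space contains $L$, and the interior of every other side of the polygon. So all the remaining inequalities hold for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By approximation, we may assume that $\partial K$ is smooth, with positive curvature. By A.~Weinstein's theorem (\cite{Weinstein}), such a hypersurface carries a closed characteristic. This is an embedded curve $\gamma:\R/\Z\to\partial K$ with $\dot\gamma$ a positive multiple of $i\nu$. Let $y_m=\gamma(m/N)$. We check the hypotheses of Lemma \ref{lem:polygon} for large $N$, with $L=(1-\varepsilon)K$.

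As $N\to\infty$, the half-spaces $\Pi_m$ become uniformly close to supporting half-spaces of $K$. So they contain $L$. For the vertices, consider
\[ G(a,b,c)=\frac{\omega\big(\gamma(b)-\gamma(a),\ \gamma(c)-\gamma(a)\big)}{(b-a)(c-a)(c-b)}=\omega\big(\gamma[a,b],\ \gamma[a,b,c]\big), \]
where brackets denote divided differences. The right-hand side is continuous on $\R^3$. For $0<|c-a|\le\frac12$, strict convexity gives
\[ G(a,a,c)=\frac{\omega\big(\dot\gamma(a),\ \gamma(c)-\gamma(a)\big)}{(c-a)^2}>0, \]
and positive curvature gives $G(a,a,a)=\frac12\omega(\dot\gamma,\ddot\gamma)>0$. By compactness, $G(a,a+\frac1N,c)>0$ for all $a$ and all $|c-a|\le\frac12$, once $N$ is large. Taking $a=m/N$, we see that $\Pi_m$ contains every vertex other than $y_m$ and $y_{m+1}$.

Lemma \ref{lem:polygon} now gives a closed reflecting arc $x_0,\dots,x_{8N}=x_0$ in the interior of $K^+=(1+\varepsilon)K$. Proposition \ref{prop:gluing} gives a table $K'$ between $L$ and $K^+$ that contains its mirrors. By the injectivity in Proposition \ref{prop:map}, the outer billiard map $T$ of $K'$ coincides with $T_j$ near $x_{j-1}$. So $T^{8N}$ is the identity near $x_0$. By convex position the $8N$ reflection points are distinct, so the minimal period of $x_0$, and of all nearby points, is $8N$.

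For the last assertion, apply Lemma \ref{lem:polygon} and Proposition \ref{prop:gluing} to a regular $N$-gon, traversed counterclockwise in a complex line, with $L$ its center.
\end{proof}

\begin{rmk}
For smooth convex bodies, Hausdorff convergence implies convergence of the normals. So the tables of Theorem \ref{thm:main} can be taken $C^1$-close to any smooth convex body, for instance to a ball.
\end{rmk}

\begin{rmk}
The regularity cannot be improved from $C^\infty$ to real-analytic. For an analytic table, $T^k=\mathrm{id}$ on an open set would imply $T^k=\mathrm{id}$ on the whole exterior. But close to the table, $k$ consecutive edges of an orbit point in almost the same direction, and cannot close up.
\end{rmk}

\section{Open questions}\label{sec:questions}

\begin{enumerate}
\item \textbf{Positive curvature.} Does Ivrii's conjecture hold for tables in $\R^{2n}$, $n\ge2$, all of whose principal curvatures are positive? Our construction depends on the rulings of the cones. Can the holonomy of a reflecting arc with positively curved mirrors be a non-trivial translation?

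\item \textbf{Dimension four.} We used one complex line for the common circle, and one for each of the two sequences. Is there a table in $\R^4$ with an open set of periodic points?

\item \textbf{The smallest period.} Theorem \ref{thm:main} gives the periods $24,32,40,\dots$. What is the smallest period of an open set of periodic points of a table? Can it be odd?

\item \textbf{Analytic contact tables.} The surface in Proposition \ref{prop:contact}(1) is glued from pieces of two quadrics. Can a connected real-analytic surface in $\RP^3$ have an open set of non-collinear periodic orbits?
\end{enumerate}

\appendix
\section{Gluing mirrors}\label{sec:gluing}

We use the regularized maximum $\max_\eta(t_0,\dots,t_k)$. This is the convolution of the maximum with a product of even bump functions supported in $[-\eta,\eta]$ (see Lemma I.5.18 of \cite{Demailly}). It is smooth and convex, and lies between $\max$ and $\max+\eta$. Its partial derivatives are non-negative and add up to $1$. The $j$-th one vanishes if $t_j$ is more than $2\eta$ below the maximum. If $t_j$ exceeds all the other arguments by more than $2\eta$, then $\max_\eta=t_j$.

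Consequently, the Hessian of $\max_\eta(u_0,\dots,u_k)$ is bounded below by a convex combination of the Hessians of those $u_j$ which are within $2\eta$ of the maximum. We call these $u_j$ {\em active}.

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
{\em Step 1: extending one mirror.} Take orthonormal coordinates $(y,s)$ centered at $q_j$, with $s$ along the inward normal. Then $M_j$ is the graph $s=f(y)$ of a convex function with $0\le f\le C|y|^2$. Fix a small $r>0$. Choose a smooth convex function $\beta$ on $[0,\infty)$ which vanishes on $[0,r^2/100]$ and satisfies $0<\beta'\le1$ beyond this interval. Put
\[ f_1(y)=f(y)+C\beta(|y|^2),\qquad f_2(y)=Cr\Big(10\sqrt{r^2+|y|^2}-11r\Big). \]
We have $f_2<0\le f_1$ for $|y|\le r/10$, and $f_2>3Cr^2>f_1$ for $|y|=r$. Define $F=\max_\eta(f_1,f_2)$ for $|y|\le r$, and $F=f_2$ for $|y|>r$.

For small $\eta$, the function $F$ is smooth and convex on $\R^{2n-1}$. It equals $f$ for $|y|\le r/10$, and has positive definite Hessian elsewhere. As $r\to0$, it tends to zero uniformly on compact sets. Set
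\[ u_j=e^{F(y)-s}-1. \]
This is a smooth convex function on $V$, whose Hessian is positive definite outside the cylinder $Z_j=\{|y|\le r/10\}$. The set $P_j=Z_j\cap\{u_j=0\}$ is a small closed disc of $M_j$ around $q_j$.

{\em Step 2: intersecting.} Let $u_0=\rho^2-1$, where $\rho$ is the gauge function of $K^+$ with respect to an interior point. It is convex, and it is smooth with positive definite Hessian away from that point.

The set $L$, and the points $q_l$ with $l\ne j$, lie in $\{s>0\}$. So for small $r$, each $u_j$, $j\ge0$, is negative on $L$ and on the discs $P_l$ with $l\neq j$. For a new small $\eta$, put
\[ u=\max\nolimits_\eta(u_0,\dots,u_k),\qquad K'=\{u\le0\}. \]
Then $L\subset K'\subset K^+$, and $u=u_j$ near $P_j$. The function $u$ is convex, takes negative values, and is smooth near $\{u=0\}$. So $K'$ is a smooth convex body, and its boundary contains the discs $P_j$, with the correct coorientation.

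At a point of $\partial K'$, the active functions take values in $[-3\eta,0]$. If $u_j$ is active at a point of $\partial K'\cap Z_j$, then this point is within $O(\eta)$ of $P_j$. There $u=u_j$, so the point lies on $P_j$. At all other points of $\partial K'$, every active function has positive definite Hessian, and hence so does $u$.

Thus $\partial K'$ has positive principal curvatures outside the discs $P_j$. On $P_j$ it has the second fundamental form of the mirror $M_j$. So $K'$ is a table.
\end{proof}

\end{document}
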